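\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,booktabs,hyperref}

\theoremstyle{definition}
\newtheorem{df}{Definition}[section]
\theoremstyle{plain}
\newtheorem{thm}[df]{Theorem}
\newtheorem{prop}[df]{Proposition}
\newtheorem{lem}[df]{Lemma}
\newtheorem{cor}[df]{Corollary}
\newtheorem{fact}[df]{Fact}
\newtheorem*{prob}{Problem}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{remark}
\newtheorem{rem}[df]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\tR}{\widetilde{R}}
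\newcommand{\hG}{\widehat{G}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\WF}{WF}

\title[Isolated representations and nilpotent centralizers]
{Isolated unitary representations and property (T) for nilpotent centralizers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that an irreducible unitary representation of a connected semisimple real Lie group with finite center is isolated in the unitary dual whenever the stabilizer of a generic point of its wave front set has Kazhdan's property (T). In particular, a unitary representation attached to a rigid nilpotent orbit is isolated if the reductive centralizer has property (T) and no compact simple factor.\\
\textit{Mathematics Subject Classification $2020$:} 22E46, 22D55, 17B08.\\
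\textit{Key Words and Phrases:} Unitary dual; Property (T); Nilpotent orbit; Finite $W$-algebra.
\end{abstract}
\maketitle

\section{introduction}\label{section:intro}
Let $G$ be a connected semisimple real Lie group with finite center, $\g$ its Lie algebra, and $\hG$ its unitary dual with the Fell topology.
To each $\pi\in\hG$ is attached a nilpotent orbit $\cO_\pi\subset\g_\C^*$, whose closure is the associated variety of the annihilator of $\pi$.
The wave front set $\WF(\pi)\subset\g^*$ meets $\cO_\pi$, and we call the points of $\WF(\pi)\cap\cO_\pi$ \emph{generic} (see Section \ref{section:preliminaries}).

The unitary dual is expected to be built from a few representations by induction and by forming complementary series.
The basic candidates are the minimal representations and, more generally, the unipotent representations attached to rigid orbits.
H.~Tamori \cite{Tam}, developing an idea of W.~T.~Gan and G.~Savin \cite{GS05}, classified the minimal representations and deduced that all of them are unitary.
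For larger orbits we now have the classification results of I.~Losev and S.~Yu \cite{LY} and the unitarity theorems of \cite{DM,AIMV,Yu}.

These results describe representations attached to a given orbit.
They do not tell whether such a representation is the end of a complementary series, since the representations converging to $\pi$ may have larger orbits than $\pi$.
This leads to the following question.
\begin{prob}
Can one see from the nilpotent orbit of $\pi$ that $\pi$ is isolated in $\hG$?
\end{prob}
For the zero orbit this is the question of property (T), settled by D.~Kazhdan \cite{Kaz67} and B.~Kostant \cite{Kos69}.
We give a criterion that applies to every orbit.
\begin{mainthm}[Theorem \ref{main-thm}]
Let $\pi\in\hG$ and let $\xi$ be a generic point of $\WF(\pi)$.
If the stabilizer $G_\xi$ has property {\rm (T)}, then $\pi$ is isolated in $\hG$.
\end{mainthm}
The group $G$ need not be linear, and there is no assumption on the infinitesimal character of $\pi$.
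The hypothesis is used only through two elementary conditions on the centralizer (Definition \ref{df:K}).
They hold if $\cO_\pi$ is rigid and the reductive part of $G_\xi$ has property (T) and no compact simple factor (Corollary \ref{rigid}).
For the complex exceptional groups this covers the orbits in Table \ref{table}.
For real symplectic and orthogonal groups we obtain a condition on the Jordan blocks of $\xi$, whose sizes may be arbitrarily large (Corollary \ref{classical}).
Under a second condition, which many induced orbits satisfy, we show that the orbit $\cO_{\pi'}$ is constant for $\pi'$ near $\pi$ (Theorem \ref{constant}).
The criterion of the Main Theorem is sufficient but not necessary (Remark \ref{sharp}).

\begin{table}[ht]
\caption{Nonzero rigid orbits of the complex exceptional groups whose reductive centralizer (in parentheses) has no factor $A_1$}
\label{table}
\begin{tabular}{cl}\toprule
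$F_4$ & $A_1\ (C_3)$,\quad $\widetilde A_1\ (A_3)$\\
$E_6$ & $A_1\ (A_5)$\\
$E_7$ & $A_1\ (D_6)$,\quad $4A_1\ (C_3)$\\
$E_8$ & $A_1\ (E_7)$,\quad $2A_1\ (B_6)$,\quad $4A_1\ (C_4)$,\quad $A_2+A_1\ (A_5)$,\\
      & $2A_2+2A_1\ (B_2)$,\quad $2A_3\ (B_2)$\\\bottomrule
\end{tabular}
\end{table}

We recall the closest earlier work.
S.~P.~Wang \cite{Wan75} showed that the finite-dimensional irreducible unitary representations of a group with property (T) are isolated.
D.~Vogan \cite{Vog07} proved that most cohomological representations $A_{\mathfrak q}(\lambda)$ are isolated; these have regular integral infinitesimal character.
H.~Salmasian \cite{Sal06} proved that the minimal representations of exceptional groups of higher rank are isolated.
His proof belongs to the theory of rank initiated by R.~Howe \cite{How82} and J.-S.~Li \cite{Li89}, which reaches representations that are small enough to be detected on a suitable nilradical.
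One can also read off isolated points from a complete unitary dual where one is known, as in \cite{Bar89}.
To our knowledge, no criterion for a general nilpotent orbit was available.

Our argument extends a device from the theory of rank: one splits off a Weil representation and studies the remaining representation of a smaller group.
In Section \ref{section:reduction} we attach to every unitary representation $\pi$ a unitary representation $\sigma_\pi$ of a cover of the reductive part of $G_\xi$.
It is defined by a regularized integral of matrix coefficients, of the kind used for the principal orbit by E.~Lapid and Z.~Mao \cite{LM15}.
We show that $\sigma_\pi$ depends continuously on $\pi$ and is nonzero when $\xi\in\WF(\pi)$.
The second statement is in the spirit of \cite{MW87,Mat92,GGS17}, and its proof uses localized vectors as in \cite{How81,NV21}.
Property (T) then produces fixed vectors in $\sigma_{\pi'}$ for all $\pi'$ near $\pi$.
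In Section \ref{section:criterion} we prove a form of Mautner's lemma for the finite $W$-algebra, by which a fixed vector is killed by a large two-sided ideal.
In Section \ref{section:isolation} we deduce that only finitely many infinitesimal characters occur near $\pi$.
Section \ref{section:corollaries} contains the applications.

{\it Notation}: $i=\sqrt{-1}$, $U:=U(\g_\C)$, and $Z(U)$ is the center of $U$. Inner products are linear in the first variable.

\section{preliminaries}\label{section:preliminaries}
Let $(\pi,\cH)$ be a unitary representation of $G$.
We write $V$ for the space of smooth vectors and $V^{-\infty}\supset V$ for its continuous antidual.
If $\pi$ is irreducible, every nonzero $G$-stable subspace of $V$ is dense in $V$.

The set $\WF(\pi)\subset\g^*$ is the closure of the union of $\{0\}$ and the wave front sets at the identity of all matrix coefficients of $\pi$ \cite{How81,HHO16}.
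Thus it contains a dense set of nonzero points $\xi'$ (unless it is $\{0\}$) for which there are $v_0,w_0\in\cH$ with the following property.
For every $\vartheta\in C_c^\infty(\g)$ of small support with $\vartheta(0)\ne0$, the function
\begin{equation}\label{WF}
\zeta\longmapsto\int_\g\vartheta(X)e^{-i\zeta(X)}\langle\pi(\exp X)v_0,w_0\rangle\,dX
\end{equation}
is not rapidly decreasing in any conic neighborhood of $\xi'$.

\begin{fact}[{\cite{Jos85,How81,BV80,Ros95}}]\label{orbit}
For $\pi\in\hG$, the associated variety of $\Ann\pi$ is the closure of one nilpotent orbit $\cO_\pi$.
The set $\WF(\pi)$ is contained in this closure and meets $\cO_\pi$.
\end{fact}

\begin{fact}[Harish-Chandra; {\cite[3.4.10, 15.5.6, 18.1.5]{Dix77}}]\label{Fell}
\leavevmode
\begin{enumerate}
\item Points of $\hG$ are closed, and only finitely many $\pi\in\hG$ have a given infinitesimal character.
\item Let $\pi$ be in the closure of $\Sigma\subset\hG$, and let $v_0$ be a unit vector of $\pi$.
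There are $\pi_\nu\in\Sigma$ and unit vectors $v_\nu$ such that $\langle\pi_\nu(g)v_\nu,v_\nu\rangle\to\langle\pi(g)v_0,v_0\rangle$ locally uniformly on $G$.
\end{enumerate}
\end{fact}

\begin{fact}[{\cite{Kaz67,Kos69}}; see \cite{BHV08}]\label{T}
A connected semisimple Lie group with finite center has property {\rm (T)} if and only if its Lie algebra has no simple ideal $\mathfrak{so}(k,1)$ or $\mathfrak{su}(k,1)$.
For such a group, if $x_\nu$ are unit vectors in unitary representations whose diagonal matrix coefficients tend to $1$ locally uniformly, then the distance from $x_\nu$ to the fixed vectors tends to $0$.
\end{fact}

From now on we fix a nonzero nilpotent $\xi\in\g^*$.
Write $\xi=\kappa(f,\cdot)$, where $\kappa$ is the Killing form, and choose an $\mathfrak{sl}_2$-triple $(e,h,f)$ in $\g$.
Let $\g_j$ be the $j$-eigenspace of $\ad h$, and put
\[
\n:=\g_{\ge2},\qquad N:=\exp\n,\qquad N':=\exp\g_{\ge1},\qquad \psi(\exp X):=e^{i\xi(X)}\quad(X\in\n).
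\]
Then $\psi$ is a character of $N$.
Let $R$ be the identity component of the centralizer of the triple, and $J:=RN'$.
Conjugation by $J$ preserves $N$, $\psi$ and the Haar measure of $N$.
The Lie algebra of $G_\xi$ is $\g^f=\fr\oplus\fu$, where $\fu:=\g^f\cap\g_{<0}$.

Let $\fr_+$ be the sum of the noncompact simple ideals of $\fr$ other than $\mathfrak{so}(k,1)$ and $\mathfrak{su}(k,1)$, and $R_+$ the corresponding analytic subgroup.
\begin{df}\label{df:K}
We say that $\xi$ is \emph{Kazhdan} if the following hold.
\begin{enumerate}
\item[(K1)] $\fr=\fr_+\oplus\fr_c$, where the ideal $\fr_c$ is the Lie algebra of a compact subgroup of $R$.
\item[(K2)] The ideal of $\g^f$ generated by $\fr_+$ contains $\fu$.
\end{enumerate}
\end{df}
\begin{lem}\label{T-K}
If $G_\xi$ has property {\rm (T)}, then $\xi$ is Kazhdan.
\end{lem}
\begin{proof}
The identity component $R\ltimes\exp\fu$ has finite index in $G_\xi$, so it and its quotients have property (T).
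Hence every simple ideal of $\fr$ outside $\fr_+$ is compact.
Let $\fr_+\oplus\fu_+$ be the ideal generated by $\fr_+$.
The quotient $(R/R_+)\ltimes\exp(\fu/\fu_+)$ is amenable and has property (T), so it is compact.
This gives (K2). It also gives (K1), since $R_+$ has finite center.
\end{proof}

The form $\xi([\cdot,\cdot])$ on $\g_1$ is symplectic.
Let $(\omega,\cS)$ be the irreducible unitary representation of $N'$ on which $N$ acts by $\psi$ (so $\cS=\C$ if $\g_1=0$).
It extends to the Weil representation of $\tR\ltimes N'$, where $\tR$ is a connected cover of $R$ of degree at most two.
We fix a Gaussian unit vector $\phi_0\in\cS$.
Its matrix coefficient vanishes nowhere on $\tR$, and $\phi_0$ is killed by a complex Lagrangian subspace $\ell\subset(\g_1)_\C$.
The analytic subgroup $\tR_+\subset\tR$ with Lie algebra $\fr_+$ has property (T) by Fact \ref{T}.

We next recall the finite $W$-algebra. Put
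\[
\n_\psi:=\{Y-i\xi(Y):Y\in\n_\C\},\qquad \cQ:=U/U\n_\psi,\qquad W:=\cQ^{\Ad N'}.
\]
The algebra $W$ acts on the vectors killed by $\n_\psi$ in any $U$-module, and $Z(U)$ maps to $W$.
Let $S:=i\xi+\kappa(\g_\C^e,\cdot)$ be the Slodowy slice, and $\fm\subset\C[S]$ the ideal of the point $i\xi$.

\begin{fact}[{\cite{Pre02,GG02,Pre07}}]\label{W}
\leavevmode
\begin{enumerate}
\item\label{W1} For the Kazhdan filtration, $\gr W=\C[S]$ as graded Poisson algebras with $R$-action.
This is the polynomial algebra on $\g_\C^f$, where $\g^f\cap\g_{-j}$ has degree $j+2$, and $\{y,y'\}\equiv[y,y']$ modulo $\fm^2$ for $y,y'\in\g^f_\C$.
\item\label{W2} For $y\in\fr$, let $Q(y)$ be the symmetrized quadratic expression in $\g_1$ by which $y$ acts in $\omega$.
Then $\Theta(y):=y-Q(y)$ defines a Lie algebra homomorphism $\fr\to W$, and $\Theta(y)$ has symbol $y$.
\item\label{W3} Let $\cQ_\ell:=\cQ/\cQ\ell$ be the quotient of $U$ by the left ideal generated by $\n_\psi$ and $\ell$.
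If $E$ is a finite-dimensional simple $W$-module, then $\cQ_\ell\otimes_WE$ is a simple $U$-module, and the associated variety of its annihilator is the closure of the complex orbit of $\xi$.
\end{enumerate}
\end{fact}
In (\ref{W3}), simplicity is Skryabin's theorem \cite[Theorem 6.1]{GG02}, and the last assertion is \cite[Theorem 3.1]{Pre07}.
The next lemma is also known (cf.\ \cite{Gin09}).
\begin{lem}\label{finite}
If $\pi\in\hG$ and $\xi\in\cO_\pi$, then $W$ acts on $(V^{-\infty})^{\n_\psi}$ through a finite-dimensional quotient.
\end{lem}
\begin{proof}
Let $\cQ'$ be the image of $\Ann\pi$ in $\cQ$.
By \cite[Lemma 2.1]{GG02} we have $\gr\cQ=\C[i\xi+\n^\perp]=\C[N']\otimes\C[S]$.
The ideal $\gr\cQ'$ is stable under $N'$, so it equals $\C[N']\otimes\mathfrak j$ for an ideal $\mathfrak j\subset\C[S]$.
Its higher $\g_{\ge1}$-cohomology vanishes, and the spectral sequence of \cite[\S5]{GG02} gives $\gr(\cQ'\cap W)=\mathfrak j$.
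Since $\Ann\pi$ is stable under $\ad h$, its graded ideals for the Kazhdan and the standard filtration agree.
So the zero set of $\mathfrak j$ lies in $S\cap\overline{\cO_\pi}=\{i\xi\}$.
Thus $\cQ'\cap W$ has finite codimension in $W$, and it acts by zero.
\end{proof}

\section{unitary reduction}\label{section:reduction}
In this section we construct $\sigma_\pi$ and prove that it is continuous in $\pi$ (Proposition \ref{continuity}) and nonzero on the wave front set (Proposition \ref{nonzero}).

We use exponential coordinates on $N$, giving weight $j$ to the coordinates on $\g_j$.
Let $\delta_t$ be the automorphism of $N$ that acts on $\g_j$ by $t^j$.
Fix a function $|\cdot|$ on $N$, smooth and positive away from $1$, with $|\delta_tn|=t|n|$.
Let $S^m$ be the Fr\'echet space of smooth functions $a$ on $N$ with
\[
|\partial^\gamma a(n)|\le C_\gamma(1+|n|)^{m-\mathrm{wt}(\gamma)}\quad\text{for all multi-indices }\gamma.
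\]
Then $S^m\subset L^1(N)$ for $m<-\varrho$, where $\varrho:=\sum_{j\ge2}j\dim\g_j$.
For $Y\in\n$ put $L_Ya(n):=\frac{d}{dt}\big|_0a(\exp(tY)n)$ and $R_Ya(n):=\frac{d}{dt}\big|_0a(n\exp(tY))$.
If $Y\in\g_j$, these operators map $S^m$ to $S^{m-j}$.
Translations by $N$ and conjugations by $J$ act continuously on $S^m$.

Fix a basis $\{Y_\alpha\}$ of $\g$ with $Y_\alpha\in\g_{d_\alpha}$.
Let $\pi$ be a unitary representation, $T\ge1$ and $\eta\in\g^*$.
For $Y\in\g$ and $v,w\in V$ put
\[
Y^\flat:=T^{-1}d\pi(Y)-i\eta(Y),\qquad
\|v\|_l:=\max_{\alpha_1,\dots,\alpha_l}\|Y_{\alpha_1}^\flat\cdots Y_{\alpha_l}^\flat v\|,\qquad
\Phi_{v,w}(n):=\langle\pi(n)v,w\rangle .
\]
The operators $Y^\flat$ are skew-symmetric.
Write $\Ad(n)Y_\alpha=\sum_\beta p_{\beta\alpha}(n)Y_\beta$, where $p_{\beta\alpha}$ is a polynomial, homogeneous of weight $d_\beta-d_\alpha$.
With $q_\alpha(n):=\eta(\Ad(n)Y_\alpha-Y_\alpha)$, the relation $\pi(n)d\pi(Y)=d\pi(\Ad(n)Y)\pi(n)$ reads
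\begin{equation}\label{basic}
iq_\alpha\Phi_{v,w}=\Phi_{Y_\alpha^\flat v,w}+\sum_\beta p_{\beta\alpha}\Phi_{v,Y_\beta^\flat w}.
\end{equation}

We call $\eta$ \emph{adapted} if $\eta|_\n=\xi|_\n$ and $|\eta-\xi|\le\varepsilon_0$, where $\varepsilon_0>0$ is a small constant depending only on the choices made here.
For $a\in C_c^\infty(N)$ put
\[
I_T(a;v,w):=\int_Na(n)\Phi_{v,w}(n)\psi(n)^{-T}\,dn,\qquad \psi(\exp X)^{-T}:=e^{-iT\xi(X)}.
\]
\begin{lem}\label{parts}
Let $\eta$ be adapted and $k\ge0$.
For $a\in C_c^\infty(N)$ vanishing on $\{|n|\le1\}$, we can write $I_T(a;v,w)$ as a finite sum of terms
\[
T^{-j}I_T(Pa;Dv,D'w).
\]
Here $D,D'$ are words in the $Y_\alpha^\flat$ of lengths $l,l'$ with $j+l+l'=k$.
The differential operators $P$ depend only on $\eta$ and $k$.
On such functions $a$ they are bounded from $S^m$ to $S^{m-k}$ for every $m$, uniformly in $\eta$.
\end{lem}
\begin{proof}
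It suffices to treat $k=1$.
In this proof $\alpha$ runs over the indices with $d_\alpha\le0$.
The function $\xi(\Ad(n)Y_\alpha)$ is homogeneous of weight $2-d_\alpha$, and these functions have no common zero except $n=1$.
Indeed, let $X_j\neq0$ be the lowest component of $\log n$.
For $Y\in\g_{2-j}$ we have $\xi(\Ad(n)Y)=\kappa([f,X_j],Y)$, and $[f,X_j]\ne0$.

Since $\eta-\xi$ vanishes on $\n$, the difference $q_\alpha(n)-\xi(\Ad(n)Y_\alpha)$ is a polynomial of weight at most $1-d_\alpha$ with coefficients $O(\varepsilon_0)$.
Hence $M:=\sum_\alpha|n|^{2d_\alpha-4}q_\alpha^2$ is bounded below on $\{|n|\ge1\}$.
There the functions $b_\alpha:=|n|^{2d_\alpha-4}q_\alpha/M$ satisfy the estimates of $S^{d_\alpha-2}$, uniformly in $\eta$, and $\sum_\alpha b_\alpha q_\alpha=1$.

For $Y\in\n$ we have $L_Y(\Phi_{v,w}\psi^{-T})=-T\Phi_{v,Y^\flat w}\psi^{-T}$.
Multiply \eqref{basic} by $ab_\alpha\psi^{-T}$, sum over $\alpha$, and integrate by parts in the terms with $d_\beta\ge2$.
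We get
\begin{align*}
iI_T(a;v,w)={}&\sum_\alpha I_T(ab_\alpha;Y_\alpha^\flat v,w)
+\sum_{\alpha,\ d_\beta\le1}I_T(ab_\alpha p_{\beta\alpha};v,Y_\beta^\flat w)\\
&+T^{-1}\sum_{\alpha,\ d_\beta\ge2}I_T\big(L_{Y_\beta}(ab_\alpha p_{\beta\alpha});v,w\big).
\end{align*}
The three kinds of amplitudes have orders at most $m-2$, $m-1$ and $m-2$.
\end{proof}

Fix $\theta\in C_c^\infty(N)$ equal to $1$ on $\{|n|\le1\}$.
Let $a\in S^m$, and let $a_\nu\in C_c^\infty(N)$ be bounded in $S^m$ and converge pointwise to $a$.
Then all derivatives converge locally uniformly.
Apply Lemma \ref{parts} to $(1-\theta)a_\nu$ with $k>m+\varrho$.
By dominated convergence, $I_T(a_\nu;v,w)$ has a limit that depends only on $a$.
We denote it again by $I_T(a;v,w)$.
In these regularized integrals we may integrate by parts with $L_Y$ and $R_Y$, and change variables by translations, by conjugations from $J$, and by dilations.

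We put $B(v,w):=I_1(1;v,w)$. Lemma \ref{parts} has two consequences.
First, for $k>\varrho$ and adapted $\eta$,
\begin{equation}\label{tail}
|I_T(1-\theta;v,w)|\le C_k\sum_{j+l+l'=k}T^{-j}\|v\|_l\|w\|_{l'}.
\end{equation}
Second, there are finitely many $c_\mu\in L^1(N)$ and $D_\mu,D'_\mu\in U$, \emph{independent of $\pi$}, such that
\begin{equation}\label{universal}
B(v,w)=\sum_\mu\int_Nc_\mu(n)\langle\pi(n)D_\mu v,D_\mu'w\rangle\,dn .
\end{equation}
In particular $B$ is continuous on $V\times V$. With $a_T:=\exp(\frac12(\log T)h)$, a dilation gives
\begin{equation}\label{scale}
I_T(1;v,w)=T^{-\varrho/2}B(\pi(a_T)v,\pi(a_T)w).
\end{equation}

\begin{lem}\label{positive}
The form $B$ is positive semidefinite and $J$-invariant, and $B(\pi(n)v,w)=\psi(n)B(v,w)$ for $n\in N$.
\end{lem}
\begin{proof}
Take $a=b^**b$ with $b\in C_c^\infty(N)$ and $a(1)=1$, and put $a_\nu:=a\circ\delta_{1/\nu}$.
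Then $a_\nu\psi^{-1}$ is again of the form $b_\nu^**b_\nu$, so $I_1(a_\nu;v,v)=\|\pi(b_\nu)v\|^2\ge0$.
The $a_\nu$ are bounded in $S^0$ and tend to $1$, whence $B(v,v)\ge0$.
The other assertions follow by changes of variables.
\end{proof}

Define $\Av v\in V^{-\infty}$ by $\langle\Av v,w\rangle:=B(v,w)$.
Let $\cE_\pi$ be the completion of $\Av V$ for the inner product $(\Av v,\Av w):=B(v,w)$.
Sending $\lambda\in\cE_\pi$ to the functional $w\mapsto(\lambda,\Av w)$ gives a continuous $J$-equivariant injection
\begin{equation}\label{embed}
\cE_\pi\hookrightarrow(V^{-\infty})^{\n_\psi}
\end{equation}
extending the inclusion of $\Av V$.
The group $J$ acts unitarily on $\cE_\pi$, and $N$ acts by $\psi$.
By the Stone--von Neumann theorem,
\[
\cE_\pi=\cM_\pi\otimes\cS,\qquad \pi(r)=\sigma_\pi(r)\otimes\omega(r)\quad(r\in\tR)
\]
for a unitary representation $(\sigma_\pi,\cM_\pi)$ of $\tR$.

\begin{prop}\label{continuity}
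Let $\pi$ be in the closure of $\Sigma\subset\hG$, and let $x\in\cM_\pi$ be a unit vector.
There are $\pi_\nu\in\Sigma$ and unit vectors $x_\nu\in\cM_{\pi_\nu}$ such that $(\sigma_{\pi_\nu}(r)x_\nu,x_\nu)\to(\sigma_\pi(r)x,x)$ locally uniformly on $\tR$.
\end{prop}
\begin{proof}
Take $v_0,\pi_\nu,v_\nu$ as in Fact \ref{Fell}(2), and let $\varphi\in C_c^\infty(G)$.
By \eqref{universal} there is a continuous map $j\mapsto F_j$ from $J$ to $L^1(G)$ such that
\[
B\big(\pi'(j)\pi'(\varphi)v',\pi'(\varphi)v'\big)=\langle\pi'(F_j)v',v'\rangle
\]
for every unitary representation $\pi'$ and every vector $v'$.
So the $J$-matrix coefficient of $\Av\pi_\nu(\varphi)v_\nu$ tends locally uniformly to that of $\Av\pi(\varphi)v_0$.
The latter vectors are dense in $\cE_\pi$.
After a diagonal argument we obtain unit vectors $\lambda_\nu\in\cE_{\pi_\nu}$ whose $J$-matrix coefficients tend locally uniformly to that of $x\otimes\phi_0$.

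For a suitable Haar measure, the projection onto $\cM_{\pi'}\otimes\phi_0$ is
\[
\int_{\g_1}\overline{(\omega(\exp y)\phi_0,\phi_0)}\,\pi'(\exp y)\,dy,
\]
and the weight is integrable.
Hence $\|\lambda_\nu-x_\nu\otimes\phi_0\|\to0$ for some unit vectors $x_\nu$.
Now divide the matrix coefficients on $\tR$ by $(\omega(r)\phi_0,\phi_0)\ne0$.
\end{proof}

\begin{prop}\label{nonzero}
If $\xi\in\WF(\pi)$, then $\cM_\pi\ne0$.
\end{prop}
For the proof we need vectors localized near $T\xi$.
\begin{lem}\label{localized}
Let $\xi\in\WF(\pi)$ and $\varepsilon>0$.
For a sequence of values $T\to\infty$ there are adapted $\eta=\eta_T$ and unit vectors $v=v_T\in V$ such that $\|v\|_l\le C_lT^{-l(1/2-\varepsilon)}$ for all $l$.
\end{lem}
\begin{proof}
Use \eqref{WF} with $\xi'$ close to $\xi$ and $\vartheta$ of small support.
We find $M$, a sequence $T\to\infty$, and $\zeta=\zeta_T$ close to $\xi$, such that the vector $\int\vartheta(X)e^{-iT\zeta(X)}\pi(\exp X)v_0\,dX$ has norm at least $T^{-M}$.
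Split $\vartheta$ into $O(T^{\dim\g/2})$ functions $b$, supported in balls of radius $T^{-1/2}$, with $\partial^\gamma b=O(T^{|\gamma|/2})$.
After enlarging $M$, one of them, supported near a point $X_0$, gives a smooth vector
\[
v:=\int b(X)e^{-iT\zeta(X)}\pi(\exp X)v_0\,dX,\qquad\|v\|\ge T^{-M}.
\]
Let $\tilde Y$ be the right-invariant vector field of $Y\in\g$ in exponential coordinates, and put $\eta(Y):=\zeta(\tilde Y(X_0))$.
Then $\eta$ is close to $\xi$.
Applying $Y^\flat$ to $v$ replaces $b$ by
\[
i\zeta\big(\tilde Y(X)-\tilde Y(X_0)\big)b-T^{-1}(\tilde Yb+b\operatorname{div}\tilde Y),
\]
which is $T^{-1/2}$ times a function of the same kind as $b$.
Thus $\|v\|_l\le C_lT^{-l/2}$.

Since $\g^f\cap\n=0$, the map $g\mapsto(\Ad^*(g)\xi)|_\n$ is a submersion at $1$.
So we can replace $(v,\eta)$ by $(\pi(g)v,\Ad^*(g)\eta)$, with $g$ near $1$, to make $\eta$ adapted.
This changes only the constants.

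Finally, skew-symmetry of the $Y^\flat$ gives $\|v\|_l^2\le\|v\|_{l-1}\|v\|_{l+1}$.
For $k\ge\max(l,M/\varepsilon)$ it follows that
\[
\|v\|_l/\|v\|\le(\|v\|_k/\|v\|)^{l/k}\le C\,T^{-l(1/2-\varepsilon)}.
\]
It remains to normalize $v$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{nonzero}]
Put $d:=\dim\n$, and fix $\varepsilon>0$ with $(5d+9)\varepsilon<1/2$.
Take $T,\eta,v$ from Lemma \ref{localized}, and set
\[
s:=T^{-1/2+2\varepsilon},\qquad s':=T^{-1/2+3\varepsilon}.
\]
Below, $|X|$ and $|Y|$ are Euclidean norms on $\g$.
Choose a subspace $\mathfrak c\subset\g$ that is paired perfectly with $\n$ by $\xi([\cdot,\cdot])$.
Then $A_\eta X:=\eta([\cdot,X])$ defines an isomorphism $\n\to\mathfrak c^*$, and $A_\eta^{\pm1}$ are uniformly bounded.
For $Y\in\mathfrak c$ with $|Y|\le s$ put $v_Y:=\pi(\exp(-Y))v$.
Conjugating the operators $Y_\alpha^\flat$ by $\pi(\exp Y)$ gives linear combinations of them plus scalars of size $O(s)$, so $\|v_Y\|_l=O(s^l)$.

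Suppose that $B=0$.
By \eqref{scale} and \eqref{tail}, $I_T(\theta;v_Y,v_Y)=O(T^{-\infty})$ uniformly in $Y$.
The map $n\mapsto\Ad^*(n^{-1})\xi$ is an injective immersion of $N$.
Hence $\max_\alpha|q_\alpha(\exp X)|\ge c|X|$ on the support of $\theta$, where $\alpha$ now runs over all indices, provided that $\varepsilon_0$ is small.
Iterating \eqref{basic} gives $\Phi_{v_Y,v_Y}(\exp X)=O((s/|X|)^k)$ there, for every $k$.
The region $|X|\ge s'$ is therefore negligible, and
\begin{equation}\label{small}
\int_{X\in\n,\ |X|\le s'}e^{-iT\eta(X)}\langle\pi(\exp(e^{\ad Y}X))v,v\rangle\,dX=O(T^{-\infty}).
\end{equation}

In this range $\exp(e^{\ad Y}X)=\exp X\exp Z$ with $Z=[Y,X]+O(s'^3)$.
For every $Z\in\g$ we have
\[
\|\pi(\exp Z)v-e^{iT\eta(Z)}v\|\le T\|Z^\flat v\|\le C\,T^{1/2+\varepsilon}|Z|.
\]
So the integrand of \eqref{small} is $e^{iT\eta([Y,X])}m(X)+O(Ts'^3)$, where $m(X):=e^{-iT\eta(X)}\langle\pi(\exp X)v,v\rangle$ satisfies $|m(X)-1|\le CT^{1/2+\varepsilon}|X|$.

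Let $\beta\in C_c^\infty(\mathfrak c)$ be supported in the unit ball, with $\beta(0)=1$, and put $\hat\beta(\zeta):=\int\beta(Y)e^{i\zeta(Y)}dY$.
Integrate \eqref{small} against $\beta(Y/s)\,dY$.
The error term contributes $O(s^ds'^dTs'^3)=o(T^{-d})$, by the choice of $\varepsilon$.
After the substitution $X=X'/(Ts)$, the main term becomes
\[
T^{-d}\int_{|X'|\le T^{5\varepsilon}}\hat\beta(A_\eta X')\,m\big(X'/(Ts)\big)\,dX'
=T^{-d}\big((2\pi)^d|\det A_\eta|^{-1}+o(1)\big),
\]
because $|m(X'/(Ts))-1|\le CT^{-\varepsilon}|X'|$ and $\hat\beta$ is a Schwartz function.
This contradicts \eqref{small}. Hence $B\ne0$.
\end{proof}

\section{criterion for annihilation}\label{section:criterion}
In this section $\pi$ is any unitary representation of $G$.
The algebra $W$ acts on $(V^{-\infty})^{\n_\psi}$, which contains $\cE_\pi$ by \eqref{embed}.
If $x\in\cM_\pi$ is smooth for $\tR$, then $x\otimes\phi_0$ is smooth for $J$, and Fact \ref{W}(\ref{W2}) gives
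\begin{equation}\label{Theta}
\Theta(z)(x\otimes\phi_0)=(d\sigma_\pi(z)x)\otimes\phi_0\qquad(z\in U(\fr_\C)).
\end{equation}

As an $\fr_+$-module, $W$ is the direct sum of the invariants $W^{\fr_+}$ and the sum $[\fr_+,W]$ of the nontrivial simple submodules.
Since $[\fr_+,W]\,W^{\fr_+}\subset[\fr_+,W]$, the left ideal
\[
I_+:=W\,[\fr_+,W]
\]
is two-sided. The aim of this section is the following form of Mautner's lemma.
\begin{prop}\label{Mautner}
If $x\in\cM_\pi$ is fixed by $\tR_+$, then $I_+(x\otimes\phi_0)=0$ in $V^{-\infty}$.
\end{prop}
We first show that the elements of $W$ are densely defined operators on $\cE_\pi$.
\begin{lem}\label{stable}
The subspace $\Av V\subset V^{-\infty}$ is stable under $W$.
\end{lem}
\begin{proof}
Regard $\C[N]\otimes U$ as the space of $U$-valued polynomials on $N$.
For $F=\sum_jp_j\otimes u_j$ and $v\in V$, define $\Av(F,v)\in V^{-\infty}$ by
\[
\langle\Av(F,v),w\rangle:=\sum_jI_1(p_j;u_jv,w).
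\]
For $u\in U$ and $Y\in\n$ put
\[
(u\star F)(n):=(\Ad(n^{-1})u)F(n),\qquad\nabla_YF:=R_YF+(Y-i\xi(Y))F.
\]
Then $u\Av(F,v)=\Av(u\star F,v)$, and integration by parts gives $\Av(\nabla_YF,v)=0$.
The operators $\nabla_Y$ commute with $u\star$ and with all $L_{Y'}$.
So $U$ and the $L_{Y'}$ act on
\[
\mathcal A:=(\C[N]\otimes U)\big/\textstyle\sum_Y\nabla_Y(\C[N]\otimes U),
\]
and $F\mapsto\Av(F,v)$ is a $U$-homomorphism $\mathcal A\to V^{-\infty}$.

Let $U'$ be the span of the ordered monomials in the $Y_\alpha$ with $d_\alpha\le1$.
The left $U(\n_\C)$-module $U$ is free on $U'$.
By the tensor identity, $\C[N]\otimes U$ is free on $\C[N]\otimes U'$ for the action $\nabla$.
Thus $\mathcal A\cong\C[N]\otimes U'$, and $L_Y$ acts on the first factor.

For $Y\in\n$ write $\Ad(n^{-1})Y=\sum_\beta c_\beta(n)Y_\beta$ with $Y_\beta\in\n$.
Then $L_Y=\sum c_\beta R_{Y_\beta}$ and $\sum c_\beta\xi(Y_\beta)=\xi(Y)$.
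Moreover $\sum R_{Y_\beta}c_\beta=0$, because $\n$ is nilpotent. Therefore
\[
(Y-i\xi(Y))\star F=\sum_\beta\nabla_{Y_\beta}(c_\beta F)-L_YF .
\]
It follows that the vectors of $\mathcal A$ killed by $\n_\psi$ are exactly those of $1\otimes U'$.
This space is stable under $W$ and contains $1\otimes1$.
So for $u\in W$ there is $u'\in U'$ with $u\star(1\otimes1)=1\otimes u'$ in $\mathcal A$, and then $u\Av v=\Av(u'v)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Mautner}]
Since $\fr_+$ has no compact factor, it is spanned by elements $Z$ with $\ad Z$ diagonalizable over $\R$.
Hence $[\fr_+,W]$ is spanned by elements $u$ satisfying $[Z,u]=cu$ for some such $Z$ and some real $c\ne0$.
It suffices to show that each of these $u$ kills $x\otimes\phi_0$.

Consider $u$ as an operator on $\cE_\pi$ with domain $\{\lambda\in\cE_\pi:u\lambda\in\cE_\pi\}$.
It is closed because \eqref{embed} is continuous, and it is densely defined by Lemma \ref{stable}.
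So $A:=u^*u$ is a positive self-adjoint operator on $\cE_\pi$, with $\ker A=\ker u$.
The operator $u$ commutes with $\pi(N')$, and $r_t:=\exp tZ$ satisfies $\pi(r_t)u\pi(r_t)^{-1}=e^{ct}u$.
Therefore the spectral projections of $A$ have the form $E(\Omega)\otimes1$, and
\[
\sigma_\pi(r_t)E(\Omega)\sigma_\pi(r_t)^{-1}=E(e^{-2ct}\Omega).
\]
As $x$ is fixed, the finite measure $\Omega\mapsto(E(\Omega)x,x)$ on $[0,\infty)$ is invariant under all dilations.
It is thus concentrated at $0$, and $x\otimes\phi_0\in\ker u$.
\end{proof}

\section{isolation}\label{section:isolation}
We now state the two theorems of this article.
\begin{thm}\label{main-thm}
Let $\pi\in\hG$ and $\xi\in\WF(\pi)\cap\cO_\pi$.
Assume that $G_\xi$ has property {\rm (T)}, or that $\xi\ne0$ is Kazhdan in the sense of Definition \ref{df:K}.
Then $\pi$ is isolated in $\hG$.
\end{thm}
\begin{thm}\label{constant}
Let $\pi\in\hG$ and $0\ne\xi\in\WF(\pi)\cap\cO_\pi$.
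Let $\fz$ be the centralizer of $\fr_+$ in $\g$, and assume that $f$ is a principal nilpotent element of $\fz_\C$.
Then $\cO_{\pi'}=\cO_\pi$ for all $\pi'$ in a neighborhood of $\pi$.
\end{thm}

If $\xi=0$, then $\pi$ is finite-dimensional and Theorem \ref{main-thm} is the result of \cite{Wan75}.
So we assume $\xi\ne0$.
By Lemma \ref{T-K} it is enough to prove Theorem \ref{main-thm} for Kazhdan $\xi$.
We begin with the reduction of $\pi$ itself.

\begin{lem}\label{trivial}
If $\pi\in\hG$ and $\xi\in\WF(\pi)\cap\cO_\pi$, then $\cM_\pi\ne0$ and $\tR_+$ acts trivially on $\cM_\pi$.
\end{lem}
\begin{proof}
The first assertion is Proposition \ref{nonzero}.
Let $y\in\fr_+$ be nilpotent.
By Lemma \ref{finite} and \eqref{Theta}, some nonzero polynomial in $d\sigma_\pi(y)$ kills all smooth vectors.
Thus the generator of the unitary group $\sigma_\pi(\exp ty)$ has finite spectrum.
Since $y$ is conjugate in $\tR_+$ to each of its positive multiples, this spectrum is $\{0\}$.
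Such one-parameter subgroups generate $\tR_+$.
\end{proof}

\begin{lem}\label{quotient}
If $\xi$ is Kazhdan, then $\Theta$ induces a surjection $U((\fr_c)_\C)\to W/I_+$.
\end{lem}
\begin{proof}
We may assume $I_+\ne W$. Then $\gr I_+$ is a graded Poisson ideal contained in $\fm$.
The filtration of $W$ consists of finite-dimensional $\fr_+$-modules, so $\gr I_+$ contains $[\fr_+,\C[S]]$, and in particular $\fr_+$.
By Fact \ref{W}(\ref{W1}) we have $\{\fm,\fm\}\subset\fm$, and
\[
\mathfrak a:=\{y\in\g_\C^f:y\in\gr I_++\fm^2\}
\]
is a Lie ideal of $\g^f_\C$.
It contains $\fr_+$, and hence $\fu$ by (K2).
By (K1) we get $\fm=(\fr_c)_\C+\gr I_++\fm^2$.
All generators have positive degree, so the graded algebra $\C[S]/\gr I_+$ is generated by $\fr_c$.
The assertion follows by induction on the filtration.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-thm}]
Let $\tR_c\subset\tR$ be the compact connected subgroup with Lie algebra $\fr_c$.
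By Lemma \ref{trivial} there are an irreducible representation $\tau$ of $\tR_c$ and a unit vector $x\in\cM_\pi$ that is $\tau$-isotypic and fixed by $\tR_+$.
Call $\pi'\in\hG$ \emph{good} if $\cM_{\pi'}$ contains a nonzero vector with these two properties.

We claim that the good representations form a neighborhood of $\pi$.
Otherwise Proposition \ref{continuity} gives representations $\pi_\nu$ that are not good, and unit vectors $x_\nu\in\cM_{\pi_\nu}$ whose matrix coefficients tend to that of $x$.
By Fact \ref{T}, the projection of $x_\nu$ to the $\tR_+$-fixed vectors has norm tending to $1$.
So has its projection to the $\tau$-isotypic vectors, which is given by integrating a continuous function over $\tR_c$.
The two projections commute, so $\pi_\nu$ is good for large $\nu$. This contradiction proves the claim.

Let $z_1,\dots,z_k$ generate the algebra $Z(U)$.
By Lemma \ref{quotient} there are $z_j'\in U((\fr_c)_\C)$ with $z_j\equiv\Theta(z_j')$ modulo $I_+$.
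Let $\pi'$ be good, with infinitesimal character $\gamma$, and let $x'\ne0$ be a vector as in the definition.
It spans a finite-dimensional representation of $\tR$, so it is smooth.
Proposition \ref{Mautner} and \eqref{Theta} give
\[
\gamma(z_j)\,x'\otimes\phi_0=\Theta(z_j')(x'\otimes\phi_0)=(d\sigma_{\pi'}(z_j')x')\otimes\phi_0 .
\]
Thus $\gamma(z_j)$ is an eigenvalue of the matrix $d\tau(z_j')$, and there are only finitely many possibilities for $\gamma$.
By Fact \ref{Fell}(1), the good representations are finite in number and points of $\hG$ are closed.
Hence $\{\pi\}$ is open.
\end{proof}

\begin{proof}[Proof of Theorem \ref{constant}]
By Lemma \ref{trivial}, Proposition \ref{continuity} and Fact \ref{T}, for every $\pi'$ near $\pi$ the space $\cM_{\pi'}$ has an $\tR_+$-fixed vector $x'\ne0$.
Put $\lambda:=x'\otimes\phi_0$, and let $\gamma$ be the infinitesimal character of $\pi'$.
By Proposition \ref{Mautner}, the two-sided ideal $I:=I_++W\ker\gamma$ kills $\lambda$.

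The ideal $\gr I$ contains the linear functions $[\fr_+,\g^f_\C]$, whose zero set in $S$ is the Slodowy slice $i\xi+\kappa(\fz_\C^e,\cdot)$ of $\fz_\C$.
It also contains the restrictions to $S$ of the homogeneous invariant polynomials of positive degree, so its zeros are nilpotent.
Since $f$ is principal in $\fz_\C$, the only nilpotent point of that slice is $i\xi$.
Hence $W/I$ is finite-dimensional, and $W\lambda$ contains a finite-dimensional simple submodule $E$.

The vectors of $E$ are killed by $\n_\psi$ and by $\ell$.
By Fact \ref{W}(\ref{W3}), the simple module $\cQ_\ell\otimes_WE$ embeds in the distribution vectors of $\pi'$.
Its annihilator $K$ therefore contains $\Ann\pi'$.
Conversely, let $K^*$ be the image of $K$ under the antilinear antiautomorphism of $U$ that is $-1$ on $\g$.
A nonzero element of $E$ vanishes on the $G$-stable subspace $K^*V'$ of the smooth vectors $V'$ of $\pi'$.
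This subspace is not dense, so it is zero, and $K=\Ann\pi'$.
Now Fact \ref{W}(\ref{W3}) gives $\cO_{\pi'}=\cO_\pi$.
\end{proof}

\section{Corollaries}\label{section:corollaries}
Throughout this section, $\pi\in\hG$ and $\xi$ is a nonzero generic point of $\WF(\pi)$.
A nilpotent orbit is \emph{rigid} if it is not induced from a proper Levi subalgebra.

\begin{cor}\label{rigid}
Assume that $\cO_\pi$ is rigid, and that no simple ideal of $\fr$ is compact or isomorphic to $\mathfrak{so}(k,1)$ or $\mathfrak{su}(k,1)$.
Then $\pi$ is isolated in $\hG$.
\end{cor}
\begin{proof}
The assumption excludes $\mathfrak{su}(2)$, $\mathfrak{su}(1,1)$ and $\mathfrak{so}(3,1)$, so $\fr_\C$ has no factor of type $A_1$.
The centralizer of a rigid element in a complex simple Lie algebra is perfect, except for six orbits.
This is due to O.~Yakimova \cite{Yak10} in the classical types and to W.~de Graaf \cite{dG} in the exceptional types.
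The six orbits are the $8$-dimensional one in $G_2$, $\widetilde A_2+A_1$ in $F_4$, $(A_3+A_1)'$ in $E_7$, and $A_3+A_1$, $D_5(a_1)+A_2$, $A_5+A_1$ in $E_8$.
For each of them the reductive centralizer has a factor $A_1$ \cite[\S13.1]{Car85}.

Hence $\g^f$ is perfect. Then $\fr$ is semisimple, so $\fr=\fr_+$.
The quotient of $\g^f$ by the ideal generated by $\fr$ is nilpotent and perfect, so it is zero.
Thus $\xi$ is Kazhdan.
\end{proof}

\begin{cor}\label{complex}
Let $G$ be a complex simple group, and $\cO\subset\g$ a nonzero rigid orbit whose reductive centralizer has no factor $A_1$.
Then every $\pi\in\hG$ with $\cO_\pi=\cO\times\cO$ is isolated.
\end{cor}
\begin{proof}
Here $\fr$ is a complex Lie algebra, and $\mathfrak{sl}(2,\C)$ is the only complex simple Lie algebra excluded in Corollary \ref{rigid}.
\end{proof}
In the exceptional types these are the orbits of Table \ref{table} (see \cite{dG,Car85}).
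In the classical types they include orbits with arbitrarily large Jordan blocks.
Each of these orbits carries unitary representations, since the unipotent representations of complex groups are unitary by D.~Davis and L.~Mason-Brown \cite{DM}.

Next let $\g$ be the Lie algebra of isometries of a nondegenerate symmetric or skew-symmetric form on a real vector space.
Under the triple $(e,h,f)$ this space decomposes as $\bigoplus_{j=1}^dM_j\otimes S_j$, where $S_j$ is the irreducible module of dimension $j$ and $M_d\ne0$.
The spaces $M_j$ carry nondegenerate forms, alternately symmetric and skew-symmetric.
Call $M_j$ \emph{large} if it is symplectic of dimension at least $4$, or orthogonal of signature $(p,q)\ne(2,2)$ with $p,q\ge2$.

\begin{cor}\label{classical}
Let $G$ be any connected Lie group with finite center and with this Lie algebra.
\begin{enumerate}
\item If $M_1,\dots,M_d$ are all nonzero, and each is either large or orthogonal and definite, then $\pi$ is isolated in $\hG$.
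\item If every nonzero $M_j$ is large, then $\cO_{\pi'}=\cO_\pi$ for all $\pi'$ near $\pi$.
\end{enumerate}
\end{cor}
\begin{proof}
The algebra $\fr$ is the sum of the isometry algebras of the $M_j$, and those of the large $M_j$ lie in $\fr_+$.

In case (1), condition (K1) is clear.
Since all block sizes from $1$ to $d$ occur, we have $f\in[\g^f,\g^f]$ by \cite[Theorem 2.1]{Pan04}.
Then $\fu$ is generated by $\g^f\cap\g_{-1}$, by \cite{Yak10}.
As an $\fr$-module, this space is $\bigoplus_jM_j\otimes M_{j+1}$.
In each summand one factor is symplectic, hence large, so there are no nonzero $\fr_+$-invariants.
Thus (K2) holds, and Theorem \ref{main-thm} applies.

In case (2), $\fz$ is the sum of the isometry algebras of the $S_j$ with $M_j\ne0$.
The element $f$ is principal in each of them, and Theorem \ref{constant} applies.
\end{proof}

\begin{cor}\label{projection}
Under the assumptions of Theorem \ref{main-thm}, the full group $C^*$-algebra $C^*(G)$ has the algebra of compact operators on the space of $\pi$ as a direct summand.
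Every unitary representation of $G$ that weakly contains $\pi$ contains $\pi$.
\end{cor}
\begin{proof}
The point $\pi$ is open and closed in $\hG$, so it determines a direct summand of $C^*(G)$ with spectrum $\{\pi\}$.
Since $C^*(G)$ is liminal, this summand is the algebra of compact operators \cite{Dix77}.
It acts nontrivially in any representation that weakly contains $\pi$.
\end{proof}
In particular, such a representation occurs discretely in $L^2(G/H)$, for any closed subgroup $H$, as soon as it lies in the support.

\begin{rem}
Among the minimal representations classified in \cite{Tam}, Corollary \ref{rigid} applies to those of $\mathfrak{sp}(n,\R)$ and $\mathfrak{sp}(n,\C)$ with $n\ge3$, of $\mathfrak e_{6(6)}$, $\mathfrak e_{6(2)}$, $\mathfrak e_{7(7)}$, $\mathfrak e_{7(-5)}$, $\mathfrak e_{7(-25)}$, $\mathfrak e_{8(8)}$, $\mathfrak e_{8(-24)}$, $\mathfrak f_{4(4)}$, and of the complex algebras of types $E$ and $F$.
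This gives a uniform proof of their isolation, which for exceptional groups is the subject of \cite{Sal06}.
\end{rem}

\begin{rem}\label{sharp}
There are three ways in which $\xi$ can fail to be Kazhdan, and each of them occurs for a representation that is not isolated.
A factor $\mathfrak{so}(k,1)$ or $\mathfrak{su}(k,1)$ of $\fr$ occurs already for $\xi=0$ and the trivial representation.
A noncompact center of $R$ occurs for the unitary principal series of $\mathrm{SL}(n,\R)$ on projective space, with $n\ge5$.
Condition (K2) alone fails for the spherical unitary principal series of a split group, where $\xi$ is principal.
On the other hand, property (T) for $G_\xi$ is not necessary for isolation.
A sufficiently regular discrete series representation of a split group is isolated \cite{Vog07}, and it may have principal $\xi$.
\end{rem}

\end{document}
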